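\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\oo}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\WDiv}{WDiv}
\DeclareMathOperator{\CaDiv}{CaDiv}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

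\begin{document}

\title[Quasi-torsors and logarithmic forms]{Quasi-torsors over klt varieties via logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y\rightarrow X$ be a quasi-torsor under a finite extension of a torus. Braun and Moraga showed that $X$ has klt type singularities exactly when $Y$ does. We give a short proof of both implications. It rests on the fact that a wedge product of logarithmic differentials has at most simple poles, and it uses neither Cox rings nor the minimal model program. We also give direct proofs of their structure theorem and their stabilization theorem for torus quasi-torsors. Finally, we construct an ${\rm SL}_2(\kk)$-quasi-torsor over $\mathbb{A}^3$ which is not of klt type.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A singularity is often easier to understand after passing to a cover. Index one covers and spectra of Cox rings are the standard examples. Both are \emph{quasi-torsors}: they are quotient maps which become principal bundles once subsets of codimension at least two are removed from the source and the target. For such covers to be useful in birational geometry, they have to preserve klt type singularities. For finite groups, this follows from a short computation with differential forms~\cite[Proposition 5.20]{KM98}. For finite extensions of tori, it is a theorem of Braun and Moraga~\cite{BM22}.

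In this article, we show that a computation of the same kind and length proves their theorem.

\subsection{Quasi-torsors over klt singularities}
The first statement contains~\cite[Theorems 2 and 3.3]{BM22}. It also identifies the boundary on the cover, and it includes the log canonical case.

\begin{introthm}\label{thm:up}
Let $G$ be a finite extension of a torus and let $\pi\colon Y\rightarrow X$ be a $G$-quasi-torsor. If $(X,\Delta)$ is a klt (resp.\ lc) pair, then so is $(Y,\pi^*\Delta)$. In particular, if $X$ is of klt type, then $Y$ is of klt type.
\end{introthm}

The proof in~\cite{BM22} reduces to a torus and presents $Y$ as the spectrum of a divisorial algebra. It then applies two substantial results: local Cox rings of klt type singularities are of klt type~\cite[Theorem 3.23]{BM21}, and being of klt type is an \'etale local property~\cite[\S 4]{BGLM21}. The first of these goes back to the case of Fano type varieties. That case was proved by reduction to positive characteristic in~\cite{GOST15}, and by constructing birational models of the cover from split bundles in~\cite{Bro13,KO15}. The argument of Kawamata and Okawa~\cite{KO15}, which also pulls back the boundary, is the closest to ours.

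We construct no model of $Y$, and we treat the torus and the finite part together. Choose rational functions $t_1,\dots,t_k$ on $Y$ whose weights form a basis of the characters of the torus. A volume form $\omega$ on $X$ lifts to the volume form
\[
\omega\wedge \dlog t_1\wedge\dots\wedge\dlog t_k
\]
on $Y$. If $\omega$ is a wedge of logarithmic differentials, then so is its lift, which therefore has at most a simple pole along every divisor over $Y$. This bounds the log discrepancies of $Y$ from below by those of $X$. The complete proof is Subsection~\ref{subsec:up}. Its only external input is Zariski's description of divisorial valuations.

The same computation, combined with Farkas' lemma, gives the converse.

\begin{introthm}\label{thm:down}
Let $G$ be a finite extension of a torus and let $\pi\colon Y\rightarrow X$ be a $G$-quasi-torsor. If $Y$ has klt type singularities, then so does $X$.
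\end{introthm}

This implication is known for all reductive quotients~\cite{BGLM21} and for pure morphisms~\cite{Zhu22}. For tori, the first proof uses polyhedral divisors and the canonical bundle formula. The second uses finite generation results from the minimal model program and Boutot's theorem. For quasi-torsors, the only deep result we need is resolution of singularities.

\subsection{Torus quasi-torsors over klt varieties}
The functions $t_i$ also give quick proofs of the two theorems on torus quasi-torsors in~\cite[Theorems 3 and 5]{BM22}.

\begin{introthm}\label{thm:structure}
Let $\pi\colon Y\rightarrow X$ be a quasi-torsor under $\TT=\mathbb{G}_m^k$ over a normal variety. Then there are Weil divisors $W_1,\dots,W_k$ on $X$ and a $\TT$-equivariant isomorphism
\[
Y\simeq \Spec_X\Big(\bigoplus_{m\in\zz^k}\oo_X(m_1W_1+\dots+m_kW_k)\Big).
\]
\end{introthm}

\begin{introthm}\label{thm:tower}
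Let $X_0\leftarrow X_1\leftarrow X_2\leftarrow\cdots$ be a sequence of torus quasi-torsors, where $X_0$ has klt type singularities. Then $X_i\rightarrow X_{i-1}$ is a torsor for all large $i$.
\end{introthm}

Theorem~\ref{thm:tower} is the analog for tori of~\cite[Theorem 1.1]{GKP16}. As in~\cite{BM22}, it comes from the finite generation of the group of Weil divisors modulo Cartier divisors. We obtain the latter from a single resolution, rather than from a stratification and the local class groups. We then follow this group along the sequence, which avoids lifting the torus actions.

The further results of~\cite{BM22}, on the existence of relative Cox spaces, mixed sequences of covers, and factorial models, are not reproved here. In Section~\ref{sec:ex}, we show that Theorem~\ref{thm:up} fails for $G={\rm SL}_2(\kk)$. This answers~\cite[Question 7.8]{BM22} in the negative.

\section{Preliminaries}

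In this section, we fix notation. The ground field $\kk$ is algebraically closed of characteristic zero. Varieties are irreducible and normal. An open subset is \emph{big} if its complement has codimension at least two. We write $\dlog g=dg/g$.

\subsection{Singularities and volume forms}
A \emph{pair} $(X,\Delta)$ consists of a variety and an effective $\qq$-divisor such that $K_X+\Delta$ is $\qq$-Cartier. It is \emph{klt} (resp.\ \emph{lc}) if the log discrepancy $a_E(X,\Delta)$ is positive (resp.\ non-negative) for every prime divisor $E$ over $X$. A variety $X$ is \emph{of klt type} if $(X,\Delta)$ is klt for some $\Delta$. It has \emph{klt type singularities} if it is covered by open subsets of klt type.

Let $K=\kk(X)$ and $n=\dim X$. We use Zariski's criterion: a valuation of $K/\kk$ with value group $\zz$ equals $\ord_F$, for a prime divisor $F$ on some birational model, if and only if its residue field has transcendence degree $n-1$. If it has a center on $X$, then $F$ can be taken over $X$; see~\cite[Lemma 2.45]{KM98}. As a standard consequence, the restriction of a divisorial valuation to a function subfield is either trivial or of the form $e\cdot\ord_F$ with $e\in\zz_{>0}$; see, e.g.,~\cite[Lemma 2.1]{Zhu19}.

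\begin{definition}
A \emph{section of degree $r\geq 0$} on $X$ is a nonzero rational section $s=h\,\omega^{-r}$ of the $r$-th anticanonical sheaf. Here $h\in K^*$ and $\omega$ is a nonzero rational $n$-form. We call $s$ \emph{regular} if $\dv_X(s)\geq 0$. For a prime divisor $F$ on a model of $K$, we put
\[
\ell_F(s):=r-\ord_F(s)=r\big(1+\ord_F(\omega)\big)-\ord_F(h).
\]
\end{definition}

Note that $\ell_F(ss')=\ell_F(s)+\ell_F(s')$. If $r>0$ and $\dv_X(s)=r\Delta$, then $r(K_X+\Delta)=\dv(h)$ for $K_X=\dv(\omega)$. Hence $K_X+\Delta$ is $\qq$-Cartier and, by the definition of log discrepancies,
\begin{equation}\label{eq:ld}
\ell_F(s)=r\,a_F(X,\Delta)\qquad\text{for every $F$ over $X$.}
\end{equation}
Conversely, every pair is Zariski locally given by a regular section in this way.

We say that $x_1,\dots,x_n\in K^*$ are \emph{adapted} to $F$ if $x_1$ is a uniformizer at $F$ and $x_2,\dots,x_n$ are units whose residues form a transcendence basis of $\kk(F)$.

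\begin{lemma}\label{lem:pole}
Let $\eta=\dlog x_1\wedge\dots\wedge\dlog x_n$ be nonzero, with $x_i\in K^*$. Then $\ord_F(\eta)\geq -1$. Equality holds if the $x_i$ are adapted to $F$.
\end{lemma}

\begin{proof}
Let $z$ be a uniformizer at $F$. Each $\dlog x_i$ is an integer multiple of $\dlog z$ plus a form regular at $F$, and $\dlog z\wedge\dlog z=0$. This gives the inequality. If the $x_i$ are adapted, then the $dx_i$ form a basis of the $1$-forms at the generic point of $F$, and equality follows.
\end{proof}

\subsection{Quasi-torsors}
A \emph{finite extension of a torus} is a linear algebraic group whose identity component is a torus.

\begin{definition}
Let $G$ be a reductive group acting on $Y$. Let $\pi\colon Y\rightarrow X$ be a good quotient, i.e., an invariant affine morphism with $\oo_X=(\pi_*\oo_Y)^G$. We call $\pi$ a \emph{$G$-quasi-torsor} if there is a big open subset $U\subset X$ such that $V:=\pi^{-1}(U)$ is big in $Y$ and $V\rightarrow U$ is a $G$-torsor.
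\end{definition}

The definition in~\cite{BM22} has a further condition on invertible functions, which we do not need. Since $V\rightarrow U$ is smooth, we may shrink $U$ and assume that $U$ and $V$ are smooth. For a $\qq$-divisor $D$ on $X$, we write $\pi^*D$ for the closure of the pull-back of $D|_U$. As $V$ is big, this agrees with the usual pull-back on Cartier divisors. Moreover, $\pi^*D\geq 0$ if and only if $D\geq 0$.

\section{Quasi-torsors over klt type singularities}

In this section, we prove Theorems~\ref{thm:up} and~\ref{thm:down}. Throughout, $\pi\colon Y\rightarrow X$ is a $G$-quasi-torsor, the identity component of $G$ is $\TT=\mathbb{G}_m^k$, and $K=\kk(X)$.

\subsection{From the base to the cover}\label{subsec:up}
Over an affine open subset of $X$, the coordinate ring of $Y$ is a $\zz^k$-graded domain. Its weights generate $\zz^k$, because $\TT$ acts faithfully. Taking quotients of homogeneous elements, we find $\TT$-eigenfunctions $t_1,\dots,t_k\in\kk(Y)^*$ whose weights are the standard basis of $\zz^k$. Put
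\[
\tau:=\dlog t_1\wedge\dots\wedge\dlog t_k.
\]
We lift a section $s=h\,\omega^{-r}$ on $X$ to the section $\widetilde{s}:=h\,(\omega\wedge\tau)^{-r}$ on $Y$, omitting $\pi^*$ for functions and forms.

\begin{lemma}\label{lem:div}
The form $\omega\wedge\tau$ is nonzero, and $\dv_Y(\widetilde{s})=\pi^*\dv_X(s)$.
\end{lemma}

\begin{proof}
Let $\theta_1,\dots,\theta_k$ be the vector fields induced by the factors of $\TT$. They form a frame of the relative tangent bundle of the torsor $V\rightarrow U$, and $\dlog t_i(\theta_j)=\delta_{ij}$. So the image of $\tau$ in $\Omega^k_{V/U}$ is regular and nowhere vanishing. From $\Omega_V^{n+k}\simeq \pi^*\Omega^n_U\otimes\Omega^k_{V/U}$, we get $\dv(\omega\wedge\tau)=\pi^*\dv(\omega)$ on $V$. As $V$ is big, this holds on $Y$.
\end{proof}

\begin{lemma}\label{lem:key}
Let $E$ and $F$ be prime divisors on models of $\kk(Y)$ and $K$, with $\ord_E|_K=e\cdot\ord_F$ and $e>0$. Then $\ell_E(\widetilde{s})\geq e\,\ell_F(s)$ for every section $s$ on $X$.
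\end{lemma}

\begin{proof}
Choose $x_1,\dots,x_n$ adapted to $F$. Put $\eta=\dlog x_1\wedge\dots\wedge\dlog x_n$ and write $s=h\,\eta^{-r}$. By Lemma~\ref{lem:pole}, we have $\ell_F(s)=-\ord_F(h)$. Hence
\begin{equation}\label{eq:key}
\ell_E(\widetilde{s})=e\,\ell_F(s)+r\big(1+\ord_E(\eta\wedge\tau)\big).
\end{equation}
The last term is non-negative by Lemma~\ref{lem:pole}, applied to $\eta\wedge\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:up}]
The claim on pairs is local on $X$. So we may assume that $r\Delta=\dv_X(s)$ for a section $s$ of degree $r>0$. Then $r\pi^*\Delta=\dv_Y(\widetilde{s})$ by Lemma~\ref{lem:div}, and $(Y,\pi^*\Delta)$ is a pair.

Let $E$ be a prime divisor over $Y$. If $\ord_E$ is trivial on $K$, then the center of $E$ dominates $X$. Its generic point then lies in the smooth variety $V$ and outside the support of $\pi^*\Delta$, so $a_E(Y,\pi^*\Delta)\geq 1$. Otherwise, $\ord_E|_K=e\cdot\ord_F$ for some $e>0$ and some prime divisor $F$ over $X$. By~\eqref{eq:ld} and Lemma~\ref{lem:key},
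\[
a_E(Y,\pi^*\Delta)\geq e\,a_F(X,\Delta).
\]
The right-hand side is positive if $(X,\Delta)$ is klt, and non-negative if it is lc.
\end{proof}

\begin{remark}
For $k=0$, this is the argument of~\cite[Proposition 5.20]{KM98}. For torus actions, formulas for the canonical divisor and for the discrepancies of invariant divisors are known in terms of polyhedral divisors~\cite{PS11,LS13}. Lemma~\ref{lem:key} does not require $E$ to be invariant, so no equivariant resolution is needed.
\end{remark}

\subsection{From the cover to the base}
Call a finite set $S$ of regular sections of positive degrees on $X$ a \emph{klt system} if, for every prime divisor $F$ over $X$, some $s\in S$ satisfies $\ell_F(s)>0$. The next lemma is a variant of the construction of boundaries by de Fernex and Hacon~\cite{dFH09}.

\begin{lemma}\label{lem:system}
An affine variety with klt type singularities has a klt system. An affine variety with a klt system is of klt type.
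\end{lemma}

\begin{proof}
Suppose that $X$ has klt type singularities. Cover it by finitely many principal open subsets $X_g$, each with a klt boundary given by a section $s_g$ regular on $X_g$. For $j\gg0$, the sections $g^js_g$ are regular on $X$. They form a klt system by~\eqref{eq:ld}.

Now let $S$ be a klt system. Taking powers, we may assume that its elements have the same degree $r\geq 2$. Choose a resolution $X'\rightarrow X$ on which the divisor $B:=\min_{s\in S}\dv_{X'}(s)$ has simple normal crossing support and the divisors $\dv_{X'}(s)-B$ have no common point. By hypothesis, the coefficients of $B$ are less than $r$. Let $s$ be a general linear combination of the elements of $S$. By Bertini's theorem, $\dv_{X'}(s)/r$ has simple normal crossing support and coefficients less than one. Such a divisor, effective or not, has positive log discrepancies~\cite[Corollary 2.31]{KM98}. By~\eqref{eq:ld}, applied on $X'$ and on $X$, the pair $(X,\dv_X(s)/r)$ is klt.
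\end{proof}

We use Farkas' lemma in the following form~\cite[\S 7.3]{Sch86}. Given finitely many $m_i\in\zz^k$ and $\alpha_i\in\qq$, either some $\xi\in\qq^k$ satisfies $\langle\xi,m_i\rangle\geq\alpha_i$ for all $i$, or there are integers $c_i\geq 0$ with $\sum c_im_i=0$ and $\sum c_i\alpha_i>0$.

\begin{proof}[Proof of Theorem~\ref{thm:down}]
We may assume that $X$ and $Y$ are affine. We proceed in three steps.

\medskip
\noindent\textit{Step 1:} We reduce to the case $G=\TT$.

The morphism $Y\rightarrow Z:=Y/\!\!/\TT$ is a $\TT$-quasi-torsor, and $\rho\colon Z\rightarrow X$ is a finite quasi-torsor. Suppose that $Z$ is of klt type. The average of a klt boundary over $G/\TT$ is an invariant klt boundary, hence of the form $\rho^*\Delta$. As $\rho$ is \'etale in codimension one, $(X,\Delta)$ is a klt pair~\cite[Proposition 5.20]{KM98}. So it suffices to construct a klt system on $X$ when $G=\TT$.

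\medskip
\noindent\textit{Step 2:} We construct a finite set of sections on $X$.

Take a klt system on $Y$ and replace each element by its $\TT$-homogeneous components. The result is again a klt system, since the order of a sum is at least the minimum of the orders. Add homogeneous generators of the algebra $\oo(Y)$, regarded as sections of degree zero. Call the resulting sections $u_1,\dots,u_N$. The forms $\omega\wedge\tau$ are invariant and $\kk(Y)^\TT=K$. Therefore
\[
u_i=t^{m_i}\,\widetilde{s}_i
\]
for some $m_i\in\zz^k$ and some sections $s_i$ on $X$. In particular, $\kk(Y)=K(t_1,\dots,t_k)$, a purely transcendental extension of degree $k$.

By Gordan's lemma, the monoid $P:=\{c\in\zz_{\geq0}^N\mid\sum c_im_i=0\}$ has a finite set of generators $P_0$. For $c\in P$, the section $s^c:=\prod s_i^{c_i}$ lifts to $\prod u_i^{c_i}$. Hence it is regular by Lemma~\ref{lem:div}. Let $S$ be the set of those $s^c$, with $c\in P_0$, that have positive degree.

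\medskip
\noindent\textit{Step 3:} We show that $S$ is a klt system.

Otherwise, there is a prime divisor $F$ over $X$ with $\ell_F\leq 0$ on $S$. The same inequality holds for regular functions. Thus $\ell_F(s^c)\leq 0$ for all $c\in P$. By Farkas' lemma, there is $\xi\in\qq^k$ with $\langle\xi,m_i\rangle\geq\ell_F(s_i)$ for all $i$. Let $e$ be the least positive integer with $e\xi\in\zz^k$. Consider the Gauss valuation of $K(t_1,\dots,t_k)$ given by
\[
w\Big(\sum_m f_mt^m\Big):=e\cdot\min_m\big(\ord_F(f_m)+\langle\xi,m\rangle\big),\qquad f_m\in K.
\]

Let $x_1,\dots,x_n$ and $\eta$ be as in the proof of Lemma~\ref{lem:key}. The valuation $w$ maps the group of Laurent monomials in $x_1,t_1,\dots,t_k$ onto $\zz$. So this group has a basis $y_0,\dots,y_k$ with $w(y_0)=1$ and $w(y_j)=0$ for $j\geq1$. Since $w(x_1)\neq0$, distinct monomials in $y_1,\dots,y_k$ have distinct exponents in $t$. By the formula for $w$, the residues of $y_1,\dots,y_k$ are then algebraically independent over $\kk(F)$. By Zariski's criterion, $w=\ord_E$ for a prime divisor $E$, and $y_0,\dots,y_k,x_2,\dots,x_n$ are adapted to $E$. The wedge of their logarithmic differentials is $\pm\eta\wedge\tau$. By Lemma~\ref{lem:pole}, the last term of~\eqref{eq:key} vanishes. Hence
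\[
\ell_E(u_i)=e\big(\ell_F(s_i)-\langle\xi,m_i\rangle\big)\leq 0\qquad\text{for all } i.
\]
For the generators of $\oo(Y)$, this says that $w(u_i)\geq 0$, so $E$ is a divisor over $Y$. This is a contradiction, because the remaining $u_i$ form a klt system on $Y$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:down} also applies to the germ of $Y$ at a fixed point $y$. Indeed, the locus where $Y$ is not locally of klt type is closed and $G$-stable. If it misses $y$, then its image under the good quotient is closed and misses $\pi(y)$.
\end{remark}

\section{Weil divisors modulo Cartier divisors}

In this section, we study the group $Q(X):=\WDiv(X)/\CaDiv(X)$. The following statement is~\cite[Theorem 4.3]{BM22}. We prove it by a classical argument for rational singularities; compare~\cite[\S 1]{Kaw88}.

\begin{proposition}\label{prop:fg}
If $X$ has klt type singularities, then $Q(X)$ is finitely generated.
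\end{proposition}

\begin{proof}
For a finite open cover $\{X_\alpha\}$, the group $Q(X)$ embeds in $\bigoplus Q(X_\alpha)$. So we may assume that $X$ is affine and of klt type. Take a projective resolution $f\colon X'\rightarrow X$ and a smooth projective compactification $\overline{X}$ of $X'$. Since klt singularities are rational~\cite[Theorem 5.22]{KM98}, we have $R^1f_*\oo_{X'}=0$. The homomorphism
\[
\Pic(\overline{X})\rightarrow Q(X),\qquad D\mapsto f_*(D|_{X'}),
\]
is surjective, and the N\'eron--Severi group of $\overline{X}$ is finitely generated. So it suffices to show that every $D\in\Pic^0(\overline{X})$ maps to zero.

Put $L=\oo_{X'}(D|_{X'})$. We claim that $f_*L$ is invertible. By the Lefschetz principle, we may check this for $\kk=\cc$. By the comparison theorem for proper morphisms, we may then work analytically. The exponential sequence shows that $R^1f_*\oo_{X'}^*\rightarrow R^2f_*\zz$ is injective. Since $c_1(L)=0$, the bundle $L$ is trivial over an analytic neighborhood of each point of $X$. As $f_*\oo_{X'}=\oo_X$, the claim follows.

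The reflexive sheaves $f_*L$ and $\oo_X(f_*(D|_{X'}))$ agree on a big open subset, so they are isomorphic. Thus $f_*(D|_{X'})$ is Cartier.
\end{proof}

\section{Torus quasi-torsors over klt type varieties}

In this section, we prove Theorems~\ref{thm:structure} and~\ref{thm:tower}. Let $\pi\colon Y\rightarrow X$ be a $\TT$-quasi-torsor, and let $t_1,\dots,t_k$ be as in Subsection~\ref{subsec:up}. The morphism $V\rightarrow U$ is smooth and its fibers are irreducible orbits. Hence every prime divisor of $Y$ that does not dominate $X$ is the pull-back of a prime divisor of $X$. This applies in particular to $\TT$-stable prime divisors.

The first proof is the usual way of recognizing a characteristic space; compare~\cite[\S 1.6.4]{ADHL15}.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The divisor of $t_i$ is $\TT$-invariant, so $\dv(t_i)=\pi^*W_i$ for a Weil divisor $W_i$ on $X$. The rational functions of weight $m\in\zz^k$ are the $ft^m$ with $f\in\kk(X)$, and
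\[
\dv(ft^m)=\pi^*\big(\dv(f)+m_1W_1+\dots+m_kW_k\big).
\]
Hence $\pi_*\oo_Y=\bigoplus_m\oo_X(m_1W_1+\dots+m_kW_k)\,t^m$ as graded algebras. Since $\pi$ is affine, the theorem follows.
\end{proof}

\begin{lemma}\label{lem:onto}
The homomorphism $\pi^*\colon Q(X)\rightarrow Q(Y)$ is surjective. If it is injective, then $\pi$ is a torsor.
\end{lemma}

\begin{proof}
The generic fiber of $\pi$ is the spectrum of the factorial ring $\kk(X)[t_1^{\pm1},\dots,t_k^{\pm1}]$. So every divisor on $Y$ is linearly equivalent to one with no component dominating $X$. Such a divisor is a pull-back.

The divisors $\pi^*W_i$ are principal. If $\pi^*$ is injective, then the $W_i$ are Cartier, and $\pi$ is a torsor by Theorem~\ref{thm:structure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
By Lemma~\ref{lem:onto}, we have surjections
\[
Q(X_0)\rightarrow Q(X_1)\rightarrow Q(X_2)\rightarrow\cdots.
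\]
The kernels of the maps $Q(X_0)\rightarrow Q(X_i)$ form an ascending chain, which stabilizes by Proposition~\ref{prop:fg}. Hence $Q(X_{i-1})\rightarrow Q(X_i)$ is injective for all large $i$. We conclude by Lemma~\ref{lem:onto}.
\end{proof}

\section{Examples and remarks}\label{sec:ex}

In this section, we discuss the hypothesis on $G$ in Theorem~\ref{thm:up}. Nothing here is used in the proofs above.

\begin{example}
We construct an ${\rm SL}_2(\kk)$-quasi-torsor over $\mathbb{A}^3$ that is not of klt type. It is a base change of an example due to Totaro~\cite[Example 7.5]{BM22}.

Let ${\rm SL}_2(\kk)$ act from the left on the space $W$ of $2\times3$ matrices. The maximal minors $p_{12},p_{13},p_{23}$ define the quotient $W\rightarrow\mathbb{A}^3$, which is a torsor away from the origin. For $d\geq3$, put
\[
Y:=\{p_{12}=x_1^d,\ p_{13}=x_2^d,\ p_{23}=x_3^d\}\subset W\times\mathbb{A}^3.
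\]
The ring $\oo(Y)$ is free over $\oo(W)$, with a finite basis of monomials in the $x_i$. So $Y$ is a complete intersection of dimension $6$, and its quotient is the projection to $\mathbb{A}^3$. This is a torsor over $\mathbb{A}^3\setminus\{0\}$. The fiber over the origin consists of the matrices of rank at most one, so it has dimension $4$. Hence $Y$ is a normal Gorenstein variety and $Y\rightarrow\mathbb{A}^3$ is a quasi-torsor. The ring $\oo(Y)$ is positively graded, so its units are constant, and the additional condition of~\cite{BM22} holds.

A matrix with nonzero upper left entry can be written uniquely as
\[
\begin{pmatrix}\alpha&0\\ \beta&\alpha^{-1}\end{pmatrix}
\begin{pmatrix}1&a&b\\0&p_{12}&p_{13}\end{pmatrix}.
\]
The corresponding open subset of $Y$ is therefore $\mathbb{G}_m\times\mathbb{A}^1\times H$, where
\[
H=\{x_3^d=ax_2^d-bx_1^d\}\subset\mathbb{A}^5.
\]
The hypersurface $H$ has multiplicity $d$ along $\{x_1=x_2=x_3=0\}$. Blowing up this locus resolves $H$ and extracts a divisor of log discrepancy $3-d\leq0$. Since $Y$ is Gorenstein, adding a boundary can only lower log discrepancies. Thus $Y$ is not of klt type.
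\end{example}

\begin{remark}
Covers that are not required to be quasi-torsors fail to be of klt type for simpler reasons. Let $L$ be an ample line bundle on an elliptic curve $C$, and let $r\geq2$. Let $Z$ be the affine cone over $(C\times\pp^{r-1},L\boxtimes\oo(r))$. The group ${\rm PGL}_r(\kk)$ acts on $Z$ with only constant invariants. The vertex is not a rational singularity, because $H^1(C,\oo_C)\neq0$. So for any affine variety $X$, the projection $X\times Z\rightarrow X$ is a ${\rm PGL}_r(\kk)$-cover that is not of klt type.

This recovers~\cite[Theorem 1]{BM22}, except for the dimension of the cover, and the dimension stated in the arXiv version cannot be attained. Indeed, suppose that ${\rm PGL}_3(\kk)$ acts on an affine $5$-fold with a $3$-dimensional quotient. General orbits then have dimension at most two. Closed subgroups of ${\rm PGL}_3(\kk)$ of codimension at most two are parabolic, so these orbits are complete, hence points. The action is then trivial, which is a contradiction.
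\end{remark}

\begin{thebibliography}{BGLM21}

\bibitem[ADHL15]{ADHL15}
I.~Arzhantsev, U.~Derenthal, J.~Hausen, and A.~Laface, \emph{Cox rings}, Cambridge Studies in Advanced Mathematics 144, Cambridge University Press, 2015.

\bibitem[BGLM21]{BGLM21}
L.~Braun, D.~Greb, K.~Langlois, and J.~Moraga, \emph{Reductive quotients of klt singularities}, Invent. Math. 237 (2024); arXiv:2111.02812.

\bibitem[BM21]{BM21}
L.~Braun and J.~Moraga, \emph{Iteration of Cox rings of klt singularities}, arXiv:2103.13524.

\bibitem[BM22]{BM22}
L.~Braun and J.~Moraga, \emph{Reductive covers of klt varieties}, Rev. Mat. Iberoam., doi:10.4171/RMI/1494; arXiv:2210.10095. Statement numbers refer to the arXiv version.

\bibitem[Bro13]{Bro13}
M.~Brown, \emph{Singularities of Cox rings of Fano varieties}, J. Math. Pures Appl. 99 (2013); arXiv:1109.6368.

\bibitem[dFH09]{dFH09}
T.~de Fernex and C.~D.~Hacon, \emph{Singularities on normal varieties}, Compos. Math. 145 (2009), 393--414.

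\bibitem[GKP16]{GKP16}
D.~Greb, S.~Kebekus, and T.~Peternell, \emph{\'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties}, Duke Math. J. 165 (2016), 1965--2004.

\bibitem[GOST15]{GOST15}
Y.~Gongyo, S.~Okawa, A.~Sannai, and S.~Takagi, \emph{Characterization of varieties of Fano type via singularities of Cox rings}, J. Algebraic Geom. 24 (2015), 159--182.

\bibitem[Kaw88]{Kaw88}
Y.~Kawamata, \emph{Crepant blowing-up of $3$-dimensional canonical singularities and its application to degenerations of surfaces}, Ann. of Math. 127 (1988), 93--163.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem[KO15]{KO15}
Y.~Kawamata and S.~Okawa, \emph{Mori dream spaces of Calabi--Yau type and log canonicity of Cox rings}, J. Reine Angew. Math. 701 (2015); arXiv:1202.2696.

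\bibitem[LS13]{LS13}
A.~Liendo and H.~S\"u\ss, \emph{Normal singularities with torus actions}, Tohoku Math. J. 65 (2013); arXiv:1005.2462.

\bibitem[PS11]{PS11}
L.~Petersen and H.~S\"u\ss, \emph{Torus invariant divisors}, Israel J. Math. 182 (2011), 481--504.

\bibitem[Sch86]{Sch86}
A.~Schrijver, \emph{Theory of linear and integer programming}, Wiley, 1986.

\bibitem[Zhu19]{Zhu19}
Z.~Zhuang, \emph{Product theorem for K-stability}, Adv. Math. 371 (2020); arXiv:1904.09617.

\bibitem[Zhu22]{Zhu22}
Z.~Zhuang, \emph{Direct summands of klt singularities}, with an appendix by S.~Lyu, Invent. Math. 237 (2024); arXiv:2208.12418.

\end{thebibliography}

\end{document}
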